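\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Quest}[Th]{Question}
\newtheorem{Problem}[Th]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Example}[Th]{Example}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\WH}{\widehat}
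\newcommand{\WT}{\widetilde}

\title[Families of stable birational types of homogeneous spaces]{Families of stable birational types of homogeneous spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stable birational geometry of the homogeneous spaces $\GL_N/G$ over an algebraically closed field of characteristic $p>0$.
For a large class of infinitesimal group schemes $G$ we find all spaces $\GL_{N'}/G'$ that separably dominate $\GL_N/G$ after stabilization, and we recover $G$ from the stable birational type.
It follows that in every positive characteristic the stable birational types of homogeneous spaces, and of linear quotients, vary in continuous families of arbitrarily large dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an affine group scheme of finite type over an algebraically closed field $k$.
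A \emph{classifying variety} of $G$ is a homogeneous space $X_G=\GL(W)/G$, where $W$ is a faithful representation.
It is a smooth unirational variety.
By the no-name lemma its stable birational type depends only on $G$ and coincides with that of the quotient $V/G$ of any generically free representation.
Noether's problem, in its stable form, asks when this type is trivial.
It is a part of the following broader problem, see for example \cite{Hoshi}.

\begin{Problem}
Classify the varieties $X_G$ up to stable birational equivalence.
\end{Problem}

For finite groups over $\mathbb{C}$, non-trivial types were found by Saltman \cite{Saltman}, Bogomolov \cite{Bogomolov} and Peyre \cite{Peyre} using unramified cohomology.
Different groups often give the same type.
This happens for isoclinic groups \cite{BB}, and the $220$ groups of order $128$ with non-trivial unramified Brauer group give at most three types \cite{Hoshi}.
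Here we ask whether the classification can be discrete at all.

\begin{Quest} \label{MainQuestion}
Can the stable birational type of $X_G$ vary continuously?
\end{Quest}

Stable birational types do vary in families of Fano hypersurfaces \cite{Shinder,Schreieder}.
For classifying varieties in characteristic zero the answer is negative: the unipotent radical does not affect the type, and there are only countably many reductive groups.

In characteristic $p$ finite group schemes have moduli.
However, if $G$ is infinitesimal, then $\GL(W)\to X_G$ is a universal homeomorphism, and unramified cohomology with coefficients prime to $p$ gives no information.
It was shown only recently, in \cite{Forms}, that for $p\geqslant 5$ there are infinitesimal group schemes $G$ for which $X_G$ is not separably unirational, and hence not stably rational.
That result separates $X_G$ from a point.
We separate such varieties from each other, and we determine the equivalence relation exactly.

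\begin{Th} \label{MainTh}
Let $\operatorname{char}k=p>0$.
Suppose $m\geqslant 18$, or $p\geqslant 5$ and $m\geqslant 6$, and set $N=p^{m+4}$.
There are a smooth family $\CX\to\CB$ and a surjective morphism $\varphi\colon\CB\to M$ onto a variety of dimension $6m-16$ such that for $b,b'\in\CB(k)$
\begin{enumerate}
\item
$\CX_b=\GL_N/G_b$ for an infinitesimal group scheme $G_b$ of order $N$;
\item
$\CX_b$ is stably birational to $\CX_{b'}$ if and only if $\varphi(b)=\varphi(b')$.
\end{enumerate}
\end{Th}

Thus Question \ref{MainQuestion} has a positive answer in every positive characteristic.
In particular, the homogeneous spaces of a single group $\GL_N$ have as many stable birational types as $k$ has elements.

\subsection{Central extensions of $\alpha_p^n$}
The group schemes we use are infinitesimal analogues of the $p$-groups of class two studied in \cite{Saltman,Bogomolov,Peyre}.

\begin{Example} \label{Groups}
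Let $e_1,\dots,e_n$ be the standard basis of $k^n$ and let $\Lambda$ be the space of alternating bilinear forms on $k^n$.
For a tuple $\beta=(\beta_1,\dots,\beta_m)\in\Lambda^m$ let $\fg_\beta$ be the Lie algebra with basis $e_1,\dots,e_n,z_1,\dots,z_m$, where the $z_j$ are central and
$$
[e_i,e_l]=\sum_{j=1}^m\beta_j(e_i,e_l)\,z_j .
$$
Since $(\operatorname{ad}e_i)^2=0$, Jacobson's theorem gives a unique restricted structure on $\fg_\beta$ with
$$
e_i^{[p]}=0,\qquad z_j^{[p]}=z_j .
$$
Let $G_\beta$ be the corresponding group scheme of height one \cite[II, \S7]{DG}.
It has order $p^{n+m}$ and is a central extension
$$
1\longrightarrow\mu\longrightarrow G_\beta\longrightarrow\alpha_p^n\longrightarrow 1,\qquad \mu=\mu_p^m .
$$
We denote by $X_\beta$ the classifying variety given by the regular representation of $G_\beta$.

The group $\mu$ lies in the torus $T=\Gm^m$.
Pushing out along $\mu\subset T$ we obtain a central extension $\WH G_\beta=(G_\beta\times T)/\mu$ of $\alpha_p^n$ by $T$.
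It contains $G_\beta$ as a normal subgroup with quotient $T/\mu\cong\Gm^m$.
\end{Example}

Let $s$ be the least integer with $p^s>4$.
So $s=3$ for $p=2$, $s=2$ for $p=3$, and $s=1$ otherwise.

\begin{Def} \label{Admissible}
A tuple $\beta$ is \emph{admissible} if
\begin{itemize}
\item $n\geqslant 4$,
\item the forms $\beta_1,\dots,\beta_m$ are linearly independent over $\FF_p$,
\item the additive map
$$
k^m\longrightarrow\Lambda^s,\qquad (c_1,\dots,c_m)\longmapsto\Big(\sum_j c_j^{p^t}\beta_j\Big)_{0\leqslant t<s}
$$
is surjective.
\end{itemize}
\end{Def}

For $p\geqslant5$ the last condition says that the $\beta_j$ span $\Lambda$.
A general tuple is admissible when $n\geqslant 4$ and $m\geqslant s\binom n2$ (Lemma \ref{Open}).

\begin{Def}
A variety $X$ \emph{stably dominates} a variety $Y$ if for some $r\geqslant0$ there is a separable dominant rational map $X\times\PP^r\dashrightarrow Y$.
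\end{Def}

This relation depends only on the stable birational types of $X$ and $Y$.
Our main result is a rigidity theorem: a classifying variety stably dominates $X_\beta$ only for a group-theoretic reason.

\begin{Th} \label{Rigidity}
Let $\beta$ be admissible and let $G$ be any affine group scheme of finite type over $k$.
The following are equivalent:
\begin{enumerate}
\item
$X_G$ stably dominates $X_\beta$;
\item
there is a homomorphism $G\to\WH G_\beta$ whose image contains $G_\beta$.
\end{enumerate}
\end{Th}

\begin{Cor} \label{Torelli}
Let $\beta$ and $\beta'$ be admissible tuples, possibly with different $n$ and $m$.
\begin{enumerate}
\item
If $G$ is a finite group scheme and $X_G$ stably dominates $X_\beta$, then $|G|\geqslant|G_\beta|$, and equality implies $G\cong G_\beta$.
Hence $G_\beta$ is the unique finite group scheme of least order with its stable birational type.
\item
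The varieties $X_\beta$ and $X_{\beta'}$ are stably birational if and only if $G_\beta\cong G_{\beta'}$.
\item
For $n\geqslant4$ and $m\geqslant s\binom n2$, the stable birational types of the general varieties $X_\beta$ are parametrized by a variety of dimension $m\binom n2-n^2$.
\end{enumerate}
\end{Cor}

Theorem \ref{MainTh} is the precise form of assertion (3) for $n=4$.

Differential forms in characteristic $p$ were introduced into rationality questions by Koll\'ar \cite{Kollar}, and unramified forms on quotients by infinitesimal group schemes are the tool of \cite{Forms}.
We claim no novelty for the existence of such forms when $p\geqslant 5$, but we construct the ones we need from scratch and for all $p$.
The new point is that they can determine the group.
The generic $G_\beta$-torsor induces an $\alpha_p^n$-torsor, that is, $n$ exact $1$-forms.
Their triple products turn out to be unramified, and for $n\geqslant4$ the products determine the factors up to a cube root of unity.
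Therefore the $\alpha_p^n$-torsor cannot move in a rational family, and on $X_G$ it has to come from a homomorphism $G\to\alpha_p^n$.

\subsection*{Notations and conventions}
From now on $k$ is algebraically closed of characteristic $p>0$.
Varieties are irreducible but not necessarily projective, and function fields are finitely generated over $k$.
Group schemes are affine and of finite type.
Torsors, quotients, images and surjectivity of homomorphisms are understood in the fppf topology.
The order $|G|$ of a finite group scheme is $\dim k[G]$.
We write $\Omega^r_F$ for the space of $r$-forms of a function field $F$ over $k$.

\section{The group schemes $G_\beta$ and their isomorphism classes}

\subsection{Admissible tuples}
The group $\Gamma=\GL_n\times\GL_m(\FF_p)$ acts on $\Lambda^m$.
The first factor changes the basis of $k^n$, and the second one replaces the $\beta_j$ by their $\FF_p$-linear combinations.

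\begin{Lemma} \label{Open}
Let $n\geqslant 4$ and $m\geqslant s\binom n2$.
The admissible tuples form a non-empty $\Gamma$-invariant open subset of $\Lambda^m$ defined over $\FF_p$.
All $\Gamma$-orbits in it have dimension $n^2$.
\end{Lemma}
\begin{proof}
The invariance is clear, and independence over $\FF_p$ is a non-empty open condition.
In the map of Definition \ref{Admissible}, raise the coordinates of the $t$-th component to the power $p^{s-1-t}$.
The result is a linear map in the variables $c_j^{p^{s-1}}$ with matrix entries $\beta_j(e_i,e_l)^{p^{s-1-t}}$.
Its surjectivity is an open condition defined over $\FF_p$.

Let $w_1,\dots,w_s$ be a basis of $\FF_{p^s}$ over $\FF_p$.
Take the first $s\binom n2$ forms to be the products of the $w_h$ with the standard basis of $\Lambda$.
The corresponding square submatrix is block diagonal, and each block is the invertible Moore matrix $(w_h^{p^{s-1-t}})$.
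So the open set is non-empty.

The forms of an admissible tuple span $\Lambda$.
Hence, if $(g,g')\in\Gamma(k)$ fixes the tuple, then $g'$ determines the action of $g$ on $\Lambda$, and this determines $g$ up to sign.
Thus the stabilizers are finite.
\end{proof}

\begin{Lemma} \label{Iso}
For $\beta,\beta'\in\Lambda^m$ we have $G_\beta\cong G_{\beta'}$ if and only if $\beta$ and $\beta'$ lie in the same $\Gamma$-orbit.
\end{Lemma}
\begin{proof}
It is enough to compare the restricted Lie algebras.
The subspace $\ft=\langle z_1,\dots,z_m\rangle$ is the span of the image of the $p$-map.
The $\FF_p$-span of the $z_j$ is $\{z\in\ft\mid z^{[p]}=z\}$.
An isomorphism preserves both, so it induces an element of $\Gamma$ relating $\beta$ and $\beta'$.

Conversely, suppose $\beta'\in\Gamma\beta$.
Then $\fg_\beta$ has a basis $e_i',z_j'$ with the structure constants $\beta'$, where $z'_j\in\ft$ and $(z_j')^{[p]}=z_j'$.
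The elements $(e_i')^{[p]}$ lie in $\ft$, which is central and on which the $p$-map is bijective.
After subtracting a suitable element of $\ft$ from each $e_i'$ we get $(e_i')^{[p]}=0$.
\end{proof}

\subsection{Subgroups of $\WH G_\beta$}

\begin{Lemma} \label{Subgroups}
Let $\beta$ be admissible and let $J\subset\WH G_\beta$ be a subgroup scheme.
Then $J$ maps onto $\alpha_p^n$ if and only if $J\supset G_\beta$.
\end{Lemma}
\begin{proof}
One implication is obvious.
Suppose $J$ maps onto $\alpha_p^n$ and set $S=J\cap T$.
Then $\WH G_\beta/S\cong J/S\times T/S$ is commutative, so $[\fg_\beta,\fg_\beta]\subset\Lie(\mu\cap S)$.
If $\mu\cap S\neq\mu$, then a non-zero character $(r_1,\dots,r_m)\in\FF_p^m$ of $\mu$ is trivial on $\mu\cap S$.
Its differential kills $[\fg_\beta,\fg_\beta]$, which means $\sum r_j\beta_j=0$, a contradiction.
Hence $\mu\subset S$.

The homomorphism $J\to\WH G_\beta/G_\beta S\cong T/S$ factors through $J/S\cong\alpha_p^n$.
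Its target is a torus, so it is trivial and $J\subset G_\beta S$.
Both groups are extensions of $\alpha_p^n$ by $S$, hence $J=G_\beta S$.
\end{proof}

\section{Rigidity results}

In this section we prove Theorem \ref{Rigidity}.
We first attach exact $1$-forms to the generic point of $X_\beta$ and find the relations they satisfy.
Then we use the relations to bound the poles of their products along an arbitrary divisorial valuation.
Finally, we turn a rational map into a homomorphism.

We recall the properties of the Cartier operator $C$ of a function field $F$, see \cite[Chapitre~2]{Cartier}.
It is an additive map from closed $1$-forms to $\Omega^1_F$.
It kills exact forms, satisfies $C(f^p\zeta)=fC(\zeta)$, and commutes with extensions of function fields.
For a closed form $\zeta$ and a derivation $D$ of $F$ one has
\begin{equation} \label{CartierFormula}
\big((C\zeta)(D)\big)^p=\zeta(D^p)-D^{p-1}\big(\zeta(D)\big).
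\end{equation}

\subsection{The generic torsor over $X_\beta$}
Write $X_\beta=\GL_N/G_\beta$, $K=k(\GL_N)$, $L=k(X_\beta)$ and $K_0=k(\GL_N/\mu)$.
The restricted Lie algebra $\fg_\beta$ acts on $K$ by left-invariant vector fields.

The extension $K_0/L$ is an $\alpha_p^n$-torsor.
Since $H^1(L,\alpha_p)=L/L^p$, there are $a_1,\dots,a_n\in L$ such that
\begin{equation} \label{Torsor}
K_0=L[y_1,\dots,y_n]/(y_1^p-a_1,\dots,y_n^p-a_n),
\end{equation}
with $\alpha_p^n$ acting by translations.
In particular, $e_i$ acts on $K_0$ as $\partial_i=\partial/\partial y_i$.
As $K_0$ is a field, the $a_i$ are $p$-independent.
Equivalently, the forms
$$
\theta_i=da_i\in\Omega_L^1
$$
are linearly independent over $L$.
For $\gamma\in\Lambda$ set
$$
\lambda(\gamma)=\sum_{i<l}\gamma(e_i,e_l)^p\,a_i\,da_l .
$$
The map $\lambda$ is additive, and $\lambda(c\gamma)=c^p\lambda(\gamma)$ for $c\in k$.

\begin{Lemma} \label{Relations}
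For every $j$ there is a closed form $\zeta_j\in\Omega^1_L$ with $\zeta_j-C\zeta_j=\lambda(\beta_j)$.
\end{Lemma}
\begin{proof}
Since $K/K_0$ is a $\mu$-torsor, the $j$-th coordinate character of $\mu$ has an eigenspace $K_0u\subset K$ with $u\neq0$.
On this eigenspace $z_j$ acts as $1$ and the other $z_h$ act as $0$.
It is preserved by $\fg_\beta$, because the $z_h$ are central.
Write $e_i(u)=f_iu$ with $f_i\in K_0$.
Then $e_i$ acts on $K_0u\cong K_0$ as $\partial_i+f_i$.
The defining relations of $\fg_\beta$ and Jacobson's identity $(\partial+f)^p=\partial^p+f^p+\partial^{p-1}(f)$ give
\begin{equation} \label{Curvature}
\partial_if_l-\partial_lf_i=\beta_j(e_i,e_l),\qquad \partial_i^{p-1}f_i=-f_i^p .
\end{equation}

Complete $a_1,\dots,a_n$ to a $p$-basis of $L$ and let $D_1,D_2,\dots$ be the dual derivations, so that $D_l^p=0$.
For $g=\sum c_Iy^I\in K_0$ with $c_I\in L$ we have $g^p=\sum c_I^pa^I\in L$.
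Hence $D_l(g^p)=(\partial_lg)^p$ for $l\leqslant n$, and $D_l(g^p)=0$ for $l>n$.

Set $\eta=\sum_l f_l^p\,da_l\in\Omega^1_L$.
By the first equality in (\ref{Curvature}),
$$
d\eta=\sum_{i<l}(\partial_if_l-\partial_lf_i)^p\,da_i\wedge da_l=d\lambda(\beta_j),
$$
so $\zeta_j=\lambda(\beta_j)-\eta$ is closed.
For $l\leqslant n$ we have $\zeta_j(D_l)=\sum_{i<l}\beta_j(e_i,e_l)^pa_i-f_l^p$, and $D_l$ kills the sum over $i<l$.
By (\ref{CartierFormula}) and the second equality in (\ref{Curvature}),
$$
\big((C\zeta_j)(D_l)\big)^p=D_l^{p-1}(f_l^p)=(\partial_l^{p-1}f_l)^p=(-f_l^p)^p .
$$
For $l>n$ we have $\zeta_j(D_l)=0$, hence $(C\zeta_j)(D_l)=0$.
Thus $C\zeta_j=-\eta$, and the lemma follows.
\end{proof}

\subsection{Orders of forms along a divisor}

\begin{Def}
A form $\omega\in\Omega^r_F$ is \emph{unramified} if it is regular on every smooth variety with function field $F$.
\end{Def}

It is enough to check regularity at the generic points of prime divisors.
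Let $Z$ be a smooth variety with function field $F$, let $\Delta\subset Z$ be a prime divisor, and let $v$ be its valuation.
After shrinking $Z$ we can choose \'etale coordinates $x_1,\dots,x_q$ with $\Delta=\{x_1=0\}$.
The functions $x_2,\dots,x_q$ are units at the generic point of $\Delta$.
The derivations $\delta_i=x_i\,\partial/\partial x_i$ commute and satisfy
$$
\delta_i^p=\delta_i,\qquad v(\delta_if)\geqslant v(f).
$$
Define the \emph{logarithmic order} of a form by
$$
v\Big(\sum_I f_I\,\frac{dx_I}{x_I}\Big)=\min_I v(f_I).
$$

\begin{Lemma} \label{Orders}
The logarithmic order has the following properties:
\begin{enumerate}
\item
$v(\omega\wedge\omega')\geqslant v(\omega)+v(\omega')$, and neither $d$ nor contraction with $\delta_i$ decreases $v$;
\item
if $v(\omega)>0$, then $\omega$ is regular at the generic point of $\Delta$;
\item
$v(C\zeta)\geqslant v(\zeta)/p$ for a closed $1$-form $\zeta$;
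\item
every $a\in F$ is congruent modulo $F^p$ to an element $a'$ with $v(a')\geqslant v(da)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Assertions (1) and (2) are immediate from the definition.
The coefficients of a $1$-form are its values on the $\delta_i$, and (\ref{CartierFormula}) gives
$$
\big((C\zeta)(\delta_i)\big)^p=\zeta(\delta_i)-\delta_i^{p-1}\big(\zeta(\delta_i)\big).
$$
This proves (3).

For (4), set $\Pi=\prod_i(1-\delta_i^{p-1})$.
Then $\delta_i\Pi=0$ for all $i$, so $\Pi a\in F^p$.
The operator $1-\Pi$ is a polynomial in the $\delta_i$ without constant term.
Hence $a'=a-\Pi a$ satisfies $v(a')\geqslant\min_iv(\delta_ia)=v(da)$.
\end{proof}

\subsection{Unramified forms of degree three}

\begin{Prop} \label{Unramified}
Let $\beta$ be admissible and let $L\subset F$ be any extension of function fields.
Then the forms $\theta_{i_1}\wedge\theta_{i_2}\wedge\theta_{i_3}\in\Omega^3_F$ are unramified.
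\end{Prop}
\begin{proof}
Fix $Z$, $\Delta$ and $v$ as above.
We may assume that the $\theta_i$ are not all zero in $\Omega^1_F$.
Set $\nu=-\min_iv(\theta_i)$.

Changing the $a_i$ by elements of $F^p$ does not change the $\theta_i$, and it changes each $\lambda(\beta_j)$ by an exact form.
Adding this exact form to $\zeta_j$ preserves the relation of Lemma \ref{Relations}.
So by Lemma \ref{Orders}~(4) we may assume that $v(a_i)\geqslant-\nu$ for all $i$.
If $\nu\leqslant0$, then the $a_i$ are regular at the generic point of $\Delta$ and there is nothing to prove.
Suppose $\nu>0$.

We have $v(\lambda(\beta_j))\geqslant-2\nu$.
If $v(\zeta_j)<0$, then $v(C\zeta_j)>v(\zeta_j)$ by Lemma \ref{Orders}~(3), hence $v(\zeta_j)=v(\lambda(\beta_j))$.
In any case
\begin{equation} \label{ZetaBound}
v(\zeta_j)\geqslant-2\nu .
\end{equation}

Let $\gamma\in\Lambda$.
By admissibility there are $c_1,\dots,c_m\in k$ with
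$$
\sum_jc_j\beta_j=\gamma,\qquad \sum_jc_j^{p^t}\beta_j=0\quad\text{for }0<t<s .
$$
Consider the closed forms $\xi_t=\sum_jc_j^{p^{t+1}}\zeta_j$ for $0\leqslant t\leqslant s$.
By Lemma \ref{Relations},
$$
C\xi_{t+1}=\sum_jc_j^{p^{t+1}}C\zeta_j=\xi_t-\lambda\Big(\sum_jc_j^{p^t}\beta_j\Big).
$$
Thus $\xi_t=C\xi_{t+1}$ for $0<t<s$, and $\xi_0-\lambda(\gamma)=C\xi_1$.
We have $v(\xi_s)\geqslant-2\nu$ by (\ref{ZetaBound}).
Applying Lemma \ref{Orders}~(3) $s$ times we get
$$
v\big(\xi_0-\lambda(\gamma)\big)\geqslant-\frac{2\nu}{p^s}>-\frac\nu2 .
$$
Since $\xi_0$ is closed, the same bound holds for $d\lambda(\gamma)$.
Letting $\gamma$ run through the standard basis of $\Lambda$ we obtain
\begin{equation} \label{PairBound}
v(\theta_i\wedge\theta_l)>-\frac\nu2\qquad\text{for all }i,l .
\end{equation}

Choose $\theta\in\{\theta_1,\dots,\theta_n\}$ and $\delta\in\{\delta_1,\dots,\delta_q\}$ with $v(\theta(\delta))=-\nu$.
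Contracting $\theta\wedge\theta_i$ with $\delta$ we can write
$$
\theta_i=g_i\theta+\kappa_i,\qquad g_i=\frac{\theta_i(\delta)}{\theta(\delta)},\qquad \kappa_i=\frac{\iota_\delta(\theta\wedge\theta_i)}{\theta(\delta)} .
$$
Here $v(g_i)\geqslant0$, and $v(\kappa_i)>\nu/2$ by (\ref{PairBound}).
Every non-zero term in the expansion of $\theta_{i_1}\wedge\theta_{i_2}\wedge\theta_{i_3}$ has at most one factor $\theta$, of order $-\nu$, and at least two factors $\kappa_i$.
So it has positive order, and we conclude by Lemma \ref{Orders}~(2).
\end{proof}

The next lemma is the place where we need $n\geqslant4$.

\begin{Lemma} \label{Triples}
Let $n\geqslant4$ and let $\theta_1,\dots,\theta_n$ be linearly independent vectors in a vector space over a field.
Suppose the vectors $\theta'_1,\dots,\theta'_n$ satisfy
$$
\theta'_{i_1}\wedge\theta'_{i_2}\wedge\theta'_{i_3}=\theta_{i_1}\wedge\theta_{i_2}\wedge\theta_{i_3}\qquad\text{for all }i_1,i_2,i_3 .
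$$
Then there is a scalar $\varepsilon$ with $\varepsilon^3=1$ such that $\theta_i'=\varepsilon\theta_i$ for all $i$.
\end{Lemma}
\begin{proof}
The vector $\theta'_i$ lies in the span of every triple of distinct vectors $\theta_l$ that includes $\theta_i$.
Since $n\geqslant4$, these spans intersect in the line through $\theta_i$.
So $\theta_i'=\varepsilon_i\theta_i$, and $\varepsilon_{i_1}\varepsilon_{i_2}\varepsilon_{i_3}=1$ for distinct indices.
Comparing two triples that differ in one index we see that all $\varepsilon_i$ are equal.
\end{proof}

\subsection{From rational maps to homomorphisms}
In this subsection $\beta$ is admissible, $G\subset\GL(W)$, and there is a separable dominant rational map $X_G\times\PP^r\dashrightarrow X_\beta$.
Set
$$
A=\End(W)\times k^r,\qquad H=\GL(W)\times\Gm^r\subset A,\qquad X=H/G=X_G\times\Gm^r .
$$
The group $G$ acts linearly on $A$ by right multiplication on the first factor.
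Let $\pi\colon H\to X$ be the quotient map and let $f\colon X\dashrightarrow X_\beta$ be the given map.

We regard $L$ as a subfield of $k(X)$.
Since $f$ is separable, the forms $\theta_i$ remain linearly independent in $\Omega^1_{k(X)}$.
Choose a dense affine open subset $X_0\subset X$ on which $f$ and the $a_i$ are regular.
Let $P\to X_0$ be the pullback of the $G_\beta$-torsor $\GL_N\to X_\beta$.
By (\ref{Torsor}), after shrinking $X_0$ we may assume that the $\alpha_p^n$-torsor $P/\mu$ is given by the equations $y_i^p=a_i$.
The open set $H_0=\pi^{-1}(X_0)$ is affine and $G$-stable.

The first step is in the spirit of the relation between unramified classes and invariants of torsors due to Rost and Totaro, see \cite[Part~1, Appendix~C]{GMS}.

\begin{Lemma} \label{Invariance}
We have $\pi^*\theta_i=0$, and $h^*\theta_i=\theta_i$ for all $h\in H(k)$.
\end{Lemma}
\begin{proof}
Let $\act,\pr\colon H\times X\to X$ be the left action and the projection, and let $\omega$ be a triple product of the $\theta_i$.
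The form $\act^*\omega$ is unramified, by Proposition \ref{Unramified} applied to the dominant map $f\circ\act$.
The variety $H$ is rational, so $\act^*\omega$ is regular on the model $\PP^{\dim H}\times X$.
A projective space has no non-zero regular forms of positive degree.
By the K\"unneth formula $\act^*\omega=\pr^*\omega'$ for a form $\omega'$ on $X$.
Restricting to $\{1\}\times X$ we find $\omega'=\omega$.

By Lemma \ref{Triples} we have $\act^*\theta_i=\varepsilon\pr^*\theta_i$ for a constant $\varepsilon$.
Both sides are regular on $\act^{-1}(X_0)\cap\pr^{-1}(X_0)$.
This open set meets $\{h\}\times X$ for every $h\in H(k)$, and it meets $H\times\{x\}$ for every $x\in X_0(k)$.
Restricting to $\{1\}\times X$ we get $\varepsilon=1$.
Restricting to $\{h\}\times X$ we get $h^*\theta_i=\theta_i$.
Restricting to $H\times\{x\}$ we see that $\theta_i$ pulls back to zero under the orbit map $h\mapsto hx$.
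This map is a right translation of $H$ followed by $\pi$, hence $\pi^*\theta_i=0$.
\end{proof}

\begin{Lemma} \label{Chi}
There are a surjective homomorphism $\chi\colon G\to\alpha_p^n$ and a $\chi$-equivariant morphism $H_0\to P/\mu$ over $X_0$.
\end{Lemma}
\begin{proof}
Since $\pi^*da_i=0$, we have $a_i=b_i^p$ for some $b_i\in k(H)$.
The function $b_i$ is regular on $H_0$ by normality.
For $h\in H(k)$ the equality $h^*\theta_i=\theta_i$ means that $h^*a_i-a_i\in k(X)^p$.
Taking $p$-th roots we get
\begin{equation} \label{Difference}
h^*b_i-b_i\in k(X).
\end{equation}

Consider the function
$$
\chi_i(x,g)=b_i(xg)-b_i(x)\in k[H_0]\otimes k[G]\subset k(H)\otimes k[G].
$$
Elements of $k(X)$ are invariant under the right action of $G$.
So by (\ref{Difference}) the function $\chi_i$ is invariant under left translations of $x$ by $H(k)$.
Since $k(H)^{H(k)}=k$, it follows that $\chi_i\in k[G]$, that is,
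$$
b_i(xg)=b_i(x)+\chi_i(g).
$$
This identity shows that $\chi_i$ is additive.
Also $\chi_i^p=0$, because $b_i^p=a_i$ is $G$-invariant.
Thus $\chi=(\chi_1,\dots,\chi_n)$ is a homomorphism $G\to\alpha_p^n$, and $y_i\mapsto b_i$ defines a $\chi$-equivariant morphism $H_0\to P/\mu$.

Suppose $\chi$ is not surjective.
Subgroup schemes of $\alpha_p^n$ correspond to linear subspaces of its Lie algebra, so $\sum c_i\chi_i=0$ for some $c_i\in k$, not all zero.
Then $\sum c_ib_i$ is $G$-invariant and lies in $k[X_0]$.
Hence $\sum c_i^pa_i\in k(X)^p$ and $\sum c_i^p\theta_i=0$, a contradiction.
\end{proof}

To lift $\chi$ we extend an equivariant sheaf to a representation and restrict it to the origin.
This is the rank one case of the idea behind the index formula \cite[Theorem~4.4]{KM}.

\begin{Prop} \label{Lift}
The homomorphism $\chi$ lifts to a homomorphism $\rho\colon G\to\WH G_\beta$.
\end{Prop}
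\begin{proof}
Set
$$
\WT G=G\times_{\alpha_p^n}G_\beta,\qquad \WT P=H_0\times_{P/\mu}P .
$$
The group scheme $\WT G$ is a central extension of $G$ by $\mu$.
It acts on the affine scheme $\WT P$, compatibly with the action of $G$ on $H_0$, and $\WT P\to H_0$ is a $\mu$-torsor.

Let $\psi$ be a character of $\mu$.
Its eigenspace in $k[\WT P]$ is an invertible $k[H_0]$-module.
It is also a representation of $\WT G$, because $\mu$ is central.
Representations are locally finite, so we can choose a non-zero finite-dimensional subrepresentation in it.
Let $Q$ be the module that this subrepresentation generates over the polynomial ring $k[A]\subset k[H_0]$.
Then $Q$ is a finitely generated $\WT G$-equivariant $k[A]$-module of rank one, on which $\mu$ acts by $\psi$.

Duals of finitely generated $k[A]$-modules commute with flat base change, so $Q^{\vee\vee}$ is equivariant too.
It is reflexive of rank one over a polynomial ring, hence free.
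Its fiber at the fixed point $0\in A$ is a one-dimensional representation of $\WT G$ on which $\mu$ acts by $\psi$.
Thus every character of $\mu$ extends to $\WT G$.

Extending the $m$ coordinate characters we get a homomorphism $\tau\colon\WT G\to T$ that restricts to the inclusion $\mu\subset T$.
Since $T$ is central in $\WH G_\beta$, the map
$$
\WT G\longrightarrow\WH G_\beta,\qquad (g,u)\longmapsto u\cdot\tau(g,u)^{-1}
$$
is a homomorphism.
It is trivial on $\mu$, so it descends to a homomorphism $\rho\colon G\to\WH G_\beta$ lifting $\chi$.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{Rigidity}]
Suppose (1) holds.
By Lemma \ref{Chi} and Proposition \ref{Lift} there is a homomorphism $G\to\WH G_\beta$ whose image maps onto $\alpha_p^n$.
This image contains $G_\beta$ by Lemma \ref{Subgroups}.

Conversely, let $\rho\colon G\to\WH G_\beta$ be as in (2).
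Choose an embedding $\WH G_\beta\subset\GL(W')$ and set $Y=\GL(W')/\WH G_\beta$.
The map $\GL(W')/G_\beta\to Y$ is a torsor under the split torus $T/\mu$.
Hence $Y$ is stably birational to $X_\beta$, as in \cite{BB}.

Let $G$ act on $\GL(W)\times\GL(W')$ on the right through the inclusion and $\rho$, and let $Z$ be the quotient.
It is a $\GL(W')$-torsor over $X_G$, so it is stably birational to $X_G$.
After the faithfully flat base change $\GL(W')\to Y$, the projection $Z\to Y$ becomes a trivial family with fiber
$$
\big(\GL(W)\times\WH G_\beta\big)/G\cong\big(\GL(W)\times T\big)/\rho^{-1}(T).
$$
The isomorphism holds because $G$ maps onto $\WH G_\beta/T$.
The right-hand side is a quotient of a smooth group, so it is smooth.
Therefore $Z\to Y$ is smooth and surjective, which gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Torelli} and Theorem \ref{MainTh}]
In the situation of (1), Theorem \ref{Rigidity} gives a homomorphism $\rho$ with $\rho(G)\supset G_\beta$.
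Hence $|G|\geqslant|\rho(G)|\geqslant|G_\beta|$, and in the case of equality $\rho$ is an isomorphism onto $G_\beta$.

If $X_\beta$ and $X_{\beta'}$ are stably birational, then each stably dominates the other, and $G_\beta\cong G_{\beta'}$ by (1).
The converse is clear.
This proves (2).

By Rosenlicht's theorem \cite{Rosenlicht}, there is a dense $\Gamma$-invariant open set $\CB$ of admissible tuples with a geometric quotient $\varphi\colon\CB\to M$.
By Lemma \ref{Open} we have $\dim M=m\binom n2-n^2$.
By (2) and Lemma \ref{Iso}, two points of $\CB(k)$ give stably birational varieties exactly when they have the same image in $M$.
This proves (3).

Finally, the formulas of Example \ref{Groups} define a restricted Lie algebra over $\CB$ which is free as a module.
The associated group scheme $\mathcal G\to\CB$ is finite and free of rank $N=p^{n+m}$.
The regular representation embeds it into $\GL_N\times\CB$.
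The quotient $\CX=(\GL_N\times\CB)/\mathcal G$ is flat over $\CB$ with the smooth fibers $X_\beta$.
For $n=4$ we need $m\geqslant 6s$ and we get $\dim M=6m-16$, which is Theorem \ref{MainTh}.
\end{proof}

\section{The fields of definition of $X_\beta$}

In characteristic zero every classifying variety is stably birational to a variety defined over $\overline{\mathbb Q}$, because reductive groups are defined over $\overline{\mathbb Q}$.
In characteristic $p$ there is no bound on the transcendence degree that may be required.

\begin{Prop}
Let $\beta$ be admissible and let $k_0\subset k$ be an algebraically closed subfield.
Suppose $X_\beta$ is stably birational to a variety defined over $k_0$.
\begin{enumerate}
\item
The group scheme $G_\beta$ is defined over $k_0$.
\item
If the coordinates of $\beta$ are algebraically independent over $\FF_p$, then $k_0$ has transcendence degree at least $m\binom n2-n^2$ over $\FF_p$.
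\end{enumerate}
\end{Prop}
\begin{proof}
For $\sigma\in\Aut(k/k_0)$ the conjugate of $X_\beta$ by $\sigma$ is $X_{\sigma\beta}$, and by assumption it is stably birational to $X_\beta$.
The tuple $\sigma\beta$ is admissible.
By Corollary \ref{Torelli} and Lemma \ref{Iso} it lies in the orbit $\Gamma\beta$.
So this orbit is a locally closed subset of $\Lambda^m$ stable under $\Aut(k/k_0)$.
The fixed field of $\Aut(k/k_0)$ is $k_0$, hence the orbit is defined over $k_0$ and contains a $k_0$-point $\beta_0$.
Then $G_\beta\cong G_{\beta_0}$, which proves (1).

The coordinates of $\beta$ lie in the field generated over $k_0$ by the $n^2$ entries of one matrix in $\GL_n(k)$.
This gives (2).
\end{proof}

The proof of Proposition \ref{Unramified} does not use the inequality $n\geqslant4$.
For $n=3$ it produces a single unramified $3$-form, which does not determine its factors, and our argument for rigidity breaks down.

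\begin{Quest}
Does Theorem \ref{Rigidity} hold for tuples with $n=3$ that satisfy the other two conditions of Definition \ref{Admissible}?
\end{Quest}

\end{document}
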